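# Total-correctness refinement of quantum programs with projective assertions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Refinement calculus derives a program from its specification by steps that preserve correctness. For quantum while programs with prescriptions and projective assertions, Feng, Zhou and Xu gave a calculus that is sound and relatively complete for partial correctness, and left total correctness open. This paper presents a sound and complete calculus for total correctness, with natural-number ranking functions on subspaces. For algebraic coefficients, every valid Hoare triple has a finite derivation that an algorithm can check. The calculus also captures refinement between arbitrary programs, and its specifications express exactly what program contexts can observe. Finally, we show that these results are optimal. Total correctness is $\Sigma^0_1$-complete and contextual refinement is $\Pi^0_2$-complete, already for two qubits, whereas total correctness is decidable for one qubit.

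## 1 Introduction

In refinement calculus [1, 14], specifications are statements of the programming language. A development starts from one such statement and replaces it, step by step, by code and smaller specifications. A calculus is complete if every correct program can be reached in this way.

Feng, Zhou and Xu [6] developed such a calculus for quantum programs. Their assertions are subspaces, and their specifications are *prescriptions* $[P,Q]_{\bar q}$, which stand for any operation on the qubits $\bar q$ that takes $P$ into $Q$. Their main theorem states that $[P,Q]$ can be refined to $S$ exactly when $\{P\}S\{Q\}$ is partially correct. This guarantees nothing about termination; for instance, $\mathbf{abort}$ meets every specification. They propose total correctness as future work, expecting that most rules will survive once ranking functions are added.

Two obstacles stand in the way. First, a projective specification records what a program may do, while almost-sure termination depends on what it must do with positive probability. As a result, refining a loop body can destroy termination (Example 2.3). Second, a prescription ranges over a continuum of channels. Applied to one half of an entangled pair, it can test real inequalities, and finite dimension then no longer makes verification decidable. Our main contributions are the following.

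1. *Refinement calculus.* We give six rules that are sound and complete for total correctness, allowing nested loops and prescriptions on any subset of the variables (Theorems 4.3 and 4.4). No probability bounds occur in the rules. For algebraic coefficients, completeness needs no oracle for the side conditions (Theorem 4.5).

2. *Refinement between arbitrary programs.* We characterize the largest precongruence contained in the total-correctness order. Every refinement between two programs, in either order, is established by a single derivation in the calculus (Theorem 4.6).

3. *Exact complexity.* Total correctness is $\Sigma^0_1$-complete, even for one loop on two qubits. Contextual refinement is $\Pi^0_2$-complete, and the total-correctness order itself is not recursively enumerable (Theorem 5.1). Thus no calculus with checkable finite derivations can extend Theorem 4.5 to arbitrary programs on the left. The number of qubits is optimal (Proposition 5.4).

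**Related works.** The language and the use of Sasaki conjunction in the rules come from [6]. Total correctness has been treated for deterministic programs in the applied quantum Hoare logic [17], with projectors, and in the refinement system QbC [15], with effects. Feng and Xu [4] give a relatively complete Hoare logic for binary nondeterministic choice, with sets of Hermitian operators as assertions. Feng and Zhou [5] characterize the projective refinement orders through spans of Kraus operators. We use their idea in Theorem 4.6, whose part (2) is essentially their characterization combined with our completeness theorem.

Li, Yu and Ying [13] proved a zero-one law for loops that choose among finitely many super-operators, and showed that termination of such loops is decidable; see also [7], and [12] for linear ranking supermartingales. Lemma 3.5(5) adapts that law to our language. Theorem 5.1 shows that decidability does not carry over. Undecidability was known for a different question, the existence of a policy that reaches a goal in a quantum decision process [2].

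Qualitative termination arguments for probabilistic programs go back to Hart, Sharir and Pnueli [9], and were brought into classical refinement in, for example, [8]. Our lower bounds use Hooper's theorem [10] and the standard encoding of Turing machines by planar affine maps [3, 11]. The new ingredient there is the simulation of such maps on two qubits.

**Structure of the paper.** Sec. 2 introduces the language. Sec. 3 analyzes total correctness construct by construct. Sec. 4 presents the calculus, and Sec. 5 determines the limits of its automation. Sec. 6 concludes. All proofs are given in Appendix A.

## 2 A specification quantum language

We assume an infinite supply of qubit variables. For a finite set $V$ of them, $\mathcal H_V$ is the state space and $\mathrm{Sub}$ is its set of subspaces. We identify a subspace with its projector, so $\mathrm{Sub}$ is a compact metric space and inclusion is a closed relation. Operators are identified with their cylindrical extensions, and $V$ always contains the variables of the programs under discussion. We write $\lceil\rho\rceil$ for the support of $\rho$, and $\rho\models P$ for $\lceil\rho\rceil\subseteq P$. The Sasaki conjunction $R\Cap X=R\wedge(R^\perp\vee X)$ is the image of $X$ under the projector $R$. It satisfies $R\Cap X\subseteq Z$ iff $X\subseteq R\rightsquigarrow Z$, where $R\rightsquigarrow Z=R^\perp\vee(R\wedge Z)$.

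Super-operators are completely positive and trace-nonincreasing, and $\mathcal E\le\mathcal F$ means that $\mathcal F-\mathcal E$ is completely positive. For a projector $R$, put $\mathcal R(\rho)=R\rho R$ and $\mathcal R^\perp(\rho)=R^\perp\rho R^\perp$. The subspace $\mathcal E[X]=\lceil\mathcal E(X)\rceil$ is spanned by the images of $X$ under the Kraus operators of $\mathcal E$. It is monotone in $\mathcal E$ and $X$, and

$$(\mathcal E+\mathcal F)[X]=\mathcal E[X]\vee\mathcal F[X],\qquad(\mathcal F\circ\mathcal E)[X]=\mathcal F[\mathcal E[X]],\qquad\mathcal R[X]=R\Cap X.\tag{1}$$

**Definition 2.1.** Programs and their denotations are as follows, where $\mathcal E_i$ ranges over $[\![S_i]\!]$ in the three binary constructs.

| $S$ | members of $[\![S]\!]$ |
|---|---|
| $\mathbf{skip}$, $\mathbf{abort}$ | the identity, the zero map |
| $\bar q:=0$, $\ \bar q\mathrel{*}=U$ | the reset of $\bar q$, conjugation by $U$ |
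| $\mathbf{assert}\ R$ | $\mathcal R$ |
| $[P,Q]_{\bar q}$ | all $\mathcal E$ on $\mathcal H_{\bar q}$ with $\mathrm{tr}(Q\mathcal E(\rho))=\mathrm{tr}\,\rho$ for every $\rho\models P$ |
| $S_0\oplus_pS_1$ | $p\mathcal E_0+(1-p)\mathcal E_1$ |
| $S_0;S_1$ | $\mathcal E_1\circ\mathcal E_0$ |
| $\mathbf{if}\ R\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0$ | $\mathcal E_1\circ\mathcal R+\mathcal E_0\circ\mathcal R^\perp$ |
| $\mathbf{while}\ R\ \mathbf{do}\ S$ | $\sum_{k\ge0}\mathcal R^\perp\circ\mathcal E_k\circ\mathcal R\circ\cdots\circ\mathcal E_1\circ\mathcal R$, with $\mathcal E_1,\mathcal E_2,\ldots\in[\![S]\!]$ |

Here $0<p<1$, and $\oplus$ means $\oplus_{1/2}$. In a prescription, $\bar q$ is nonempty, $P,Q\subseteq\mathcal H_{\bar q}$, and $Q\ne0$ unless $P=0$. Statements in the first four rows are called *atomic*.

This is the semantics of [6], except that a prescription must now terminate on its precondition. The restriction on $Q$ excludes only unsatisfiable prescriptions, so $[\![S]\!]$ is never empty.

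**Definition 2.2.** We write $\models\{P\}S\{Q\}$ if $\mathrm{tr}(Q\mathcal E(\rho))=\mathrm{tr}\,\rho$ for all $\mathcal E\in[\![S]\!]$ and $\rho\models P$. We write $S\sqsubseteq T$ if every triple valid for $S$, over any $V$, is valid for $T$. We write $S\sqsubseteq_cT$ if $\mathcal C[S]\sqsubseteq\mathcal C[T]$ for every program context $\mathcal C$.

Thus $\sqsubseteq_c$ is the largest precongruence contained in $\sqsubseteq$. The triple $\{P\}S\{Q\}$ is valid iff $[\![S]\!]\subseteq[\![\,[P,Q]_V]\!]$, so both orders agree with validity when the left side is $[P,Q]_V$. Put

$$wp.S.Q=\bigwedge_{\mathcal E\in[\![S]\!]}\ker\big(I-\mathcal E^\dagger(Q)\big),\qquad sp.S.P=\bigvee_{\mathcal E\in[\![S]\!]}\mathcal E[P].$$

Since $I-\mathcal E^\dagger(Q)$ is positive, $\models\{P\}S\{Q\}$ iff $P\subseteq wp.S.Q$, iff $P\subseteq wp.S.I$ and $sp.S.P\subseteq Q$.

**Example 2.3 (A running example).** Let $\mathit{Flip}\triangleq\mathbf{skip}\oplus(q\mathrel{*}=\mathrm{NOT})$ and $\mathit{Coin}\triangleq\mathbf{while}\ |0\rangle_q\ \mathbf{do}\ \mathit{Flip}$. Then $\models\{I\}\mathit{Coin}\{|1\rangle\}$. By (1), every triple valid for $\mathit{Flip}$ is valid for $\mathbf{skip}$, that is, $\mathit{Flip}\sqsubseteq\mathbf{skip}$. But the loop with body $\mathbf{skip}$ diverges from $|0\rangle$.

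So rule (Stru-While) of [6] is unsound for total correctness. Moreover, no prescription for the body can justify termination of $\mathit{Coin}$, since any prescription met by $\mathit{Flip}$ is met by $\mathbf{skip}$. A complete calculus needs richer intermediate specifications.

## 3 Angelic relations and total correctness

The missing information is which outcomes a program cannot avoid. We record its complement.

**Definition 3.1.** The *angelic relation* of $S$ is

$$\mathrm{ang}(S)=\{(X,Y)\in\mathrm{Sub}^2:\ \mathcal E[X]\subseteq Y\text{ for some }\mathcal E\in[\![S]\!]\}.$$

Thus $(X,Y)\notin\mathrm{ang}(S)$ says that, from a state with support $X$, the program ends outside $Y$ with positive probability, however its nondeterminism is resolved. The pair $(X,0)$ belongs to $\mathrm{ang}(S)$ iff $S$ can be made to yield no output from $X$.

For relations on $\mathrm{Sub}$, let $A;B$ be relational composition and let $\top=\mathrm{Sub}^2$. Put $R\triangleright A=\{(X,Y):(R\Cap X,Y)\in A\}$. Throughout, $L$ denotes the loop $\mathbf{while}\ R\ \mathbf{do}\ S$.

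**Lemma 3.2.**

1. $\mathrm{ang}(S_0;S_1)=\mathrm{ang}(S_0);\mathrm{ang}(S_1)$ and $\mathrm{ang}(S_0\oplus_pS_1)=\mathrm{ang}(S_0)\cap\mathrm{ang}(S_1)$.
2. $\mathrm{ang}(\mathbf{if}\ R\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0)=(R\triangleright\mathrm{ang}(S_1))\cap(R^\perp\triangleright\mathrm{ang}(S_0))$.
3. $(X,Y)\in\mathrm{ang}(L)$ iff there are $X=X_0,X_1,\ldots$ such that $(R\Cap X_k,X_{k+1})\in\mathrm{ang}(S)$ and $R^\perp\Cap X_k\subseteq Y$ for all $k$.

The following closure property takes the place of compactness of $[\![S]\!]$.

**Lemma 3.3.** If $\mathcal F$ lies in the closure of $[\![S]\!]$, then $\mathcal E\le\mathcal F$ for some $\mathcal E\in[\![S]\!]$. Consequently, $\mathrm{ang}(S)$ is closed.

For $m\in\mathbb N$, let $\mathrm{ang}_m(S)$ be the angelic relation of the loop-free program obtained by unrolling every loop $m$ times and then aborting. Put $\mathrm{ang}_\infty=\mathrm{ang}$. For a guard $R$ and a relation $B$, define

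$$\Phi_B(C)=\{(X,Y):R^\perp\Cap X\subseteq Y\}\cap\big((R\triangleright B);C\big).$$

We call a program or subspace *algebraic* if all its coefficients are algebraic numbers. A set is *semialgebraic* if it is first-order definable in the ordered field $\mathbb R$ with algebraic parameters, complex matrices being given by their real and imaginary parts. By Tarski's theorem [16], sentences of this kind are decidable, and true existential ones have algebraic witnesses.

**Lemma 3.4.**

1. The closed sets $\mathrm{ang}_m(S)$, $m\in\mathbb N$, decrease to $\mathrm{ang}(S)$. If $S$ is algebraic, they are semialgebraic, with computable defining formulas.
2. For $m\in\mathbb N\cup\{\infty\}$ and $B=\mathrm{ang}_m(S)$, we have $\mathrm{ang}_m(L)=\bigcap_{k\in\mathbb N,\,k\le m}\Phi_B^k(\top)$.

For atomic statements $a$, define $\mathrm{pre}(a)$ and $\mathrm{post}_a$ by the following table.

| $a$ | $\mathrm{pre}(a)$ | $\mathrm{post}_a(P)$ |
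|---|---|---|
| $\mathbf{skip}$ | $I$ | $P$ |
| $\mathbf{abort}$ | $0$ | $0$ |
| $\bar q:=0$ | $I$ | $\lvert0\rangle_{\bar q}\otimes\lceil\mathrm{tr}_{\bar q}P\rceil$ |
| $\bar q\mathrel{*}=U$ | $I$ | $UPU^\dagger$ |
| $\mathbf{assert}\ R$ | $R$ | $P$ |
| $[P_0,Q_0]_{\bar q}$ | $P_0$ | $Q_0\otimes\lceil\mathrm{tr}_{\bar q}P\rceil$ |

The second factor in the last row, which does not appear in [6], is needed when $P$ involves variables outside $\bar q$.

**Lemma 3.5.**

1. $\models\{P\}a\{Q\}$ iff $P\subseteq\mathrm{pre}(a)$ and $\mathrm{post}_a(P)\subseteq Q$.
2. $\models\{P\}S_0;S_1\{Q\}$ iff $\models\{P\}S_0\{Z\}$ and $\models\{Z\}S_1\{Q\}$ for some $Z$.
3. $\models\{P\}S_0\oplus_pS_1\{Q\}$ iff $\models\{P\}S_0\{Q\}$ and $\models\{P\}S_1\{Q\}$.
4. $\models\{P\}\,\mathbf{if}\ R\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0\,\{Q\}$ iff $\models\{R\Cap P\}S_1\{Q\}$ and $\models\{R^\perp\Cap P\}S_0\{Q\}$.
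5. $\models\{P\}L\{Q\}$ iff there is $J\supseteq P$ such that $\models\{R\Cap J\}S\{J\}$, $R^\perp\Cap J\subseteq Q$, and $(X,0)\notin\mathrm{ang}(L)$ for every nonzero $X\subseteq J$.

## 4 Refinement calculus for total correctness

### 4.1 Refinement rules for prescriptions

**Definition 4.1.** A *goal* over $V$ is a triple $\Pi=[P,Q,A]$ with $P,Q\in\mathrm{Sub}$ and $A\subseteq\mathrm{Sub}^2$. A program $S$ *meets* it, written $S\models\Pi$, if $\models\{P\}S\{Q\}$ and every $(X,Y)\in\mathrm{ang}(S)$ with $X\subseteq P$ belongs to $A$.

An ordinary prescription corresponds to $A=\top$. A goal is a hole to be filled by one program, as in [15], and is not itself a statement. The rules are the following.

**(Cons)** $\ [P,Q,A]\sqsubseteq[P',Q',A']$, if $P\subseteq P'$, $Q'\subseteq Q$, and every $(X,Y)\in A'$ with $X\subseteq P$ lies in $A$.

**(Atom)** $\ [P,\mathrm{post}_a(P),\mathrm{ang}(a)]\sqsubseteq a$, if $P\subseteq\mathrm{pre}(a)$.

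**(Seq)** $\ [P,Q,A_0;A_1]\sqsubseteq[P,Z,A_0];[Z,Q,A_1]$.

**(Pcho)** $\ [P,Q,A_0\cap A_1]\sqsubseteq[P,Q,A_0]\oplus_p[P,Q,A_1]$.

**(Cond)** $\ [P,Q,(R\triangleright A_1)\cap(R^\perp\triangleright A_0)]\sqsubseteq\mathbf{if}\ R\ \mathbf{then}\ [R\Cap P,Q,A_1]\ \mathbf{else}\ [R^\perp\Cap P,Q,A_0]$.

**(While)** $\ [J,R^\perp\Cap J,A]\sqsubseteq\mathbf{while}\ R\ \mathbf{do}\ [R\Cap J,J,B]$, if there is a *ranking function* $t:\mathrm{Sub}^2\to\mathbb N\cup\{\infty\}$ such that, for all $X,X'\subseteq J$ and all $Y$:

- (R1) $t(X,Y)<\infty$ if $(X,Y)\notin A$, and $t(X,0)<\infty$ if $X\ne0$;
- (R2) if $t(X,Y)<\infty$, $R^\perp\Cap X\subseteq Y$ and $(R\Cap X,X')\in B$, then $t(X',Y)<t(X,Y)$.

We write $\vdash\Pi\sqsubseteq S$ if $S$ is obtained from $\Pi$ by finitely many replacements of a goal by the right side of a rule.

The value $t(X,Y)$ bounds the number of rounds during which the loop, started from $X$, can keep all its output inside $Y$. When $A=\top$, only the values $t(X,0)$ matter. The other values allow an inner loop to supply the progress that an outer loop requires.

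**Example 4.2.** For a guard $R$, let $t(X,0)=1$ if $0\ne X\subseteq R$, let $t(X,0)=0$ if $X\not\subseteq R$, and let $t=\infty$ elsewhere. Then (R1) and (R2) hold for $A=\top$ and $B=\{(Z,X'):Z=0\text{ or }X'\not\subseteq R\}$. With $R=|0\rangle$ and $J=I$, we derive

$$\begin{aligned}[I,|1\rangle,\top]&\sqsubseteq\mathbf{while}\ |0\rangle\ \mathbf{do}\ [|0\rangle,I,B]&&\text{(While)}\\&\sqsubseteq\mathbf{while}\ |0\rangle\ \mathbf{do}\ \big([|0\rangle,I,\top]\oplus[|0\rangle,I,B]\big)&&\text{(Pcho)}\\&\sqsubseteq\mathit{Coin}&&\text{(Cons), (Atom).}\end{aligned}$$

The same $t$ and $B$, with the invariant of [6, Sec. 5.1], prove total correctness of the $Z$-rotation program there, because its body leaves the guard with probability $5/8$.

**Theorem 4.3 (Soundness).** If $\vdash\Pi\sqsubseteq S$, then $S\models\Pi$.

**Theorem 4.4 (Completeness).** If $S\models\Pi$, then $\vdash\Pi\sqsubseteq S$. In particular, $\models\{P\}S\{Q\}$ iff $\vdash[P,Q,\top]\sqsubseteq S$.

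As in [6], this completeness is relative to the truth of the side conditions. That qualification can be removed for algebraic data. Call a derivation *effective* if its coefficients are algebraic, its relations are semialgebraic, and each ranking function has finite range and semialgebraic level sets. Such a derivation is a finite object, and its correctness is decidable by Tarski's theorem.

**Theorem 4.5 (Effective completeness).** Let $S,P,Q$ be algebraic, and let $A$ be open and semialgebraic, for instance $A=\top$. Then $S\models[P,Q,A]$ iff $[P,Q,A]\sqsubseteq S$ has an effective derivation.

### 4.2 Refinement between arbitrary programs

Let $S$ and $T$ have their variables in $W$, and let $W'$ be a disjoint copy of $W$. Put $N=wp.S.I\subseteq\mathcal H_W$ and $|\omega\rangle=\sum_i|i\rangle_W|i\rangle_{W'}$. Let $\Omega_S$ be the span of $(N\otimes I)|\omega\rangle$. The *characteristic goal* of $S$, over $W\cup W'$, is

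$$\Pi_S=[\Omega_S,\ sp.S.\Omega_S,\ \mathrm{ang}(S)].$$

**Theorem 4.6.**

1. The following are equivalent:
   - (a) $S\sqsubseteq_cT$;
   - (b) $T$ meets every goal that $S$ meets, over every $V$;
   - (c) $\vdash\Pi_S\sqsubseteq T$.
2. $S\sqsubseteq T$ iff $\vdash[\Omega_S,sp.S.\Omega_S,\top]\sqsubseteq T$.

So the third component of a goal adds exactly the distinctions that contexts can already make.

## 5 Limits of automation

Theorem 4.5 raises two questions. Can derivations be found by an algorithm that always halts? Can the theorem be extended to arbitrary pairs of programs? Both answers are negative.

**Theorem 5.1.** For algebraic programs and assertions, the following hold.

1. Validity of $\{P\}S\{Q\}$ is $\Sigma^0_1$-complete. It is hard already for triples $\{I\}L\{I\}$, where $L$ is a loop on two qubits $q,r$ whose body is loop-free and whose only prescription is $[I,I]_q$.
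2. For these loops, no computable function of $L$ bounds the finite ranks needed in a derivation.
3. The relation $\sqsubseteq_c$ is $\Pi^0_2$-complete, and is hard already for two qubits.
4. Neither $\sqsubseteq$ nor its complement is recursively enumerable, already for two qubits.

We describe the construction behind the lower bounds. Write $|ab\rangle=|a\rangle_q|b\rangle_r$, and put $v(z)=|0\rangle+z|1\rangle$ for $z\in\mathbb C$. Define

$$\begin{aligned}\mathit{Havoc}&\triangleq[I,I]_q,&\mathit{Next}&\triangleq q,r\mathrel{*}=\mathrm{SWAP};\ q:=0,\\\mathit{Again}&\triangleq\mathit{Havoc};\mathit{Next},&S\,\square\,S'&\triangleq\mathit{Havoc};\ \mathbf{if}\ |0\rangle_q\ \mathbf{then}\ S\ \mathbf{else}\ S'.\end{aligned}$$

The members of $[\![\mathit{Havoc}]\!]$ are all the trace-preserving channels on $q$. Let $\mathit{Stop}$ and $\mathit{Exit}$ reset both qubits and prepare $|11\rangle$ and $|10\rangle$, respectively.

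**Lemma 5.2.** Let $\alpha,\beta>0$ and $C=\mathrm{span}\{|01\rangle,\ \sqrt\beta|00\rangle+\sqrt\alpha|11\rangle\}$. Some trace-preserving channel on $q$ maps $a|00\rangle+b|11\rangle$ to a state supported in $C$ iff $\alpha|a|^2\le\beta|b|^2$.

Let $H=\alpha|e\rangle\langle e|-\beta|f\rangle\langle f|$ be a Hermitian form on $\mathbb C^4$ of rank 2 and signature $(1,1)$, with $e,f$ orthonormal. Choose a unitary $U$ with $Ue=|00\rangle$ and $Uf=|11\rangle$, and put $D=\mathrm{span}\{|00\rangle,|11\rangle\}$. Define

$$\mathit{Test}_H\triangleq q,r\mathrel{*}=U;\ \mathbf{if}\ D\ \mathbf{then}\ \big(\mathit{Havoc};\ \mathbf{if}\ C\ \mathbf{then}\ \mathit{Again}\ \mathbf{else}\ \mathit{Stop}\big)\ \mathbf{else}\ \mathit{Again}.$$

By Lemma 5.2, $\mathit{Stop}$ can be avoided from a pure state $\varphi$ iff $\langle\varphi|H|\varphi\rangle\le0$.

Now let $G\subseteq\mathbb C^2=\mathbb R^4$ be a bounded rational polytope, given by inequalities $\mathrm{Re}(\lambda z+\mu w+\nu)\le0$ with $(\lambda,\mu)\ne(0,0)$. Let $H_1,\ldots,H_n$ consist of one form

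$$\mathrm{Re}\big((\lambda\varphi_{01}+\mu\varphi_{10}+\nu\varphi_{00})\,\overline{\varphi_{00}}\big)$$

for each inequality, together with the three forms $|\varphi_{ab}|^2-\kappa|\varphi_{00}|^2$, $ab\ne00$. Here $\kappa\geq 1$ is an integer bounding $|z|^2$, $|w|^2$ and $|zw|^2$ on $G$. All these forms have rank 2 and signature $(1,1)$. For a finite union $\Gamma=G_1\cup\cdots\cup G_l$ of such polytopes, define

$$\begin{aligned}\mathit{Step}_G&\triangleq\mathit{Havoc};\ (\mathit{Next}\oplus\mathit{Test}_{H_1}\oplus\cdots\oplus\mathit{Test}_{H_n}),\\\mathit{Step}_\Gamma&\triangleq\mathit{Step}_{G_1}\,\square\cdots\square\,\mathit{Step}_{G_l},\qquad L_\Gamma\triangleq\mathbf{while}\ |0\rangle_q\ \mathbf{do}\ \mathit{Step}_\Gamma.\end{aligned}$$

These programs are algebraic and computable from $\Gamma$. A *path* of $\Gamma$ is a sequence $(z_k)$ whose consecutive pairs lie in $\Gamma$.

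**Lemma 5.3.** Every $\mathcal E\in[\![\mathit{Step}_\Gamma]\!]$ preserves trace. Moreover:

1. If $(z,w)\in\Gamma$, some such $\mathcal E$ maps the line $|0\rangle v(z)$ onto the line $|0\rangle v(w)$.
2. If $\zeta\ne0$ and $\mathcal E[|0\rangle\zeta]\perp|11\rangle$, then $\zeta\propto v(z)$ and $|0\rangle v(w)\in\mathcal E[|0\rangle\zeta]$ for some $(z,w)\in\Gamma$.
3. $\models\{I\}L_\Gamma\{I\}$ iff $\Gamma$ has no infinite path.

The construction relies on a prescription that acts on only part of the system. This is unavoidable.

**Proposition 5.4.** Validity of algebraic triples over $V$ is decidable for programs whose prescriptions all act on the whole of $V$. In particular, it is decidable when $V$ is a single qubit.

## 6 Conclusion and Future Works

Projective assertions admit a complete refinement calculus for total correctness, provided intermediate specifications also state which outcomes must remain possible. For algebraic data, its derivations from prescriptions are finite and checkable. The complexity results rule out both a decision procedure and an effective calculus for arbitrary pairs of programs.

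We have not studied the cost of checking derivations, which here relies on general real algebra. It would be useful to find classes of ranking functions that can be checked efficiently, and further decidable classes of prescriptions.

## A Deferred proofs

**Proof of Lemma 3.2.** Clauses (1) and (2) follow from Eq. (1), since the super-operators of different subprograms are chosen independently.

For (3), fix $\mathcal E_1,\mathcal E_2,\ldots\in[\![S]\!]$ and put $X_0=X$ and $X_{k+1}=\mathcal E_{k+1}[R\Cap X_k]$. The corresponding member of $[\![L]\!]$ maps $X$ onto $\bigvee_kR^\perp\Cap X_k$. This proves "only if". Conversely, given a sequence as in (3), choose a witness $\mathcal E_{k+1}$ for each pair. By monotonicity, the subspaces that these witnesses produce are contained in the given ones. ∎

**Proof of Lemma 3.3.** We use induction on $S$. Denotations of atomic statements are closed. For a compound statement, take a sequence in its denotation converging to $\mathcal F$. The super-operators on $\mathcal H_V$ form a compact set, so we may assume that each component of the sequence converges; for a loop this uses a diagonal argument. By induction, the limit $\mathcal F_k$ of the $k$-th component dominates some $\mathcal E_k$ in the denotation of the relevant subprogram.

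For the binary constructs, the claim follows because sums and compositions are continuous and monotone. For a loop, each partial sum built from $(\mathcal E_k)$ is at most the partial sum built from $(\mathcal F_k)$. The latter is a limit of partial sums of the members of our sequence, and so is at most $\mathcal F$. Hence the full sum built from $(\mathcal E_k)$ is at most $\mathcal F$.

Finally, let $(X_j,Y_j)\to(X,Y)$, with witnesses that we may assume converge to some $\mathcal F$. Then $\mathrm{tr}(Y^\perp\mathcal F(X))=0$, and any $\mathcal E\le\mathcal F$ in $[\![S]\!]$ witnesses $(X,Y)$. ∎

**Proof of Lemma 3.4.** By Lemma 3.2, $\mathrm{ang}_m(L)=\Phi_B^m(\top)$ for finite $m$, where $B=\mathrm{ang}_m(S)$. For any $B$, we have $(X,Y)\in\Phi_B^m(\top)$ iff there are $X=X_0,\ldots,X_m$ with

$$(R\Cap X_k,X_{k+1})\in B\quad\text{and}\quad R^\perp\Cap X_k\subseteq Y\qquad(k<m).\tag{2}$$

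This gives clause (2) of the lemma for finite $m$. By structural induction it also gives $\mathrm{ang}\subseteq\mathrm{ang}_{m+1}\subseteq\mathrm{ang}_m$. Closedness is Lemma 3.3.

The relation of an atomic statement is defined by the existence of a Choi matrix satisfying semidefinite constraints and $\mathrm{tr}(Y^\perp\mathcal E(X))=0$. The operations in Lemma 3.2(1) and (2) are first-order definable. This proves semialgebraicity.

We prove $\bigcap_m\mathrm{ang}_m=\mathrm{ang}$ by structural induction. Only sequences and loops need an argument. Let $(X,Y)$ lie in every $\mathrm{ang}_m$.

For a sequence, the intermediate subspaces witnessing this at level $m$ form a nonempty closed set, and these sets decrease with $m$. By compactness they have a common element, and the induction hypothesis applies.

For a loop, consider the set of sequences in $\mathrm{Sub}^{\mathbb N}$ that start at $X$ and satisfy Eq. (2) with $B=\mathrm{ang}_m(S)$. It is closed, because $R\triangleright\mathrm{ang}_m(S)=\mathrm{ang}_m(\mathbf{assert}\ R;S)$. These sets are nonempty and decrease, so they have a common element. By the induction hypothesis it satisfies Lemma 3.2(3).

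Clause (2) for $m=\infty$ now follows from $\mathrm{ang}(L)\subseteq\Phi^k_{\mathrm{ang}(S)}(\top)\subseteq\mathrm{ang}_k(L)$. ∎

**Proof of Lemma 3.5.** (1) Only $a=[P_0,Q_0]_{\bar q}$ needs comment. Its denotation contains the map $\rho\mapsto\mathrm{tr}(P_0\rho)\tau$, where $\tau$ is a normalized state with support $Q_0$ (take $\tau=0$ if $Q_0=0$). This map forces both conditions.

Conversely, if $P\subseteq P_0\otimes I$, every $\mathcal E\in[\![a]\!]$ preserves trace on $P$ and maps it into $Q_0\otimes I$. Its Kraus operators act only on $\bar q$, so they also preserve $I_{\bar q}\otimes\lceil\mathrm{tr}_{\bar q}P\rceil$.

(2) "If" is clear. For "only if", take $Z=wp.S_1.Q$. For $\rho\models P$,

$$\mathrm{tr}\,\rho=\mathrm{tr}\big(Q\,\mathcal E_1\mathcal E_0(\rho)\big)\le\mathrm{tr}\,\mathcal E_0(\rho)\le\mathrm{tr}\,\rho.$$

So $\mathcal E_0$ preserves the trace of $\rho$, and $\mathcal E_0(\rho)$ is supported in $\ker(I-\mathcal E_1^\dagger(Q))$ for every $\mathcal E_1$.

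(3), (4) The trace that reaches $Q$ is a sum of two terms, each at most the trace entering its branch. The sum equals $\mathrm{tr}\,\rho$ iff both bounds are attained. Apply this to a state $\rho$ with support exactly $P$.

(5) For "only if", take $J=wp.L.Q$. The loop has the same denotation as $\mathbf{if}\ R\ \mathbf{then}\ (S;L)\ \mathbf{else}\ \mathbf{skip}$. Clauses (2) and (4) therefore give the first two conditions. The third holds because $L$ preserves trace on $J$.

For "if", let $\rho_0\models J$ and $\rho_k=\mathcal E_k(R\rho_{k-1}R)$ with $\mathcal E_k\in[\![S]\!]$. Then $\rho_k\models J$ and $\mathrm{tr}\,\rho_k=\mathrm{tr}(R\rho_{k-1})$, so the traces decrease to some $c$. The output $\sum_kR^\perp\rho_kR^\perp$ is supported in $Q$ and has trace $\mathrm{tr}\,\rho_0-c$.

Suppose $c>0$. By a diagonal argument, choose $k_j\to\infty$ such that $\rho_{k_j+i}\to\sigma_i$ and $\mathcal E_{k_j+i+1}\to\mathcal F_i$ for every $i\ge0$. Then $\sigma_i\models J$ and $\mathrm{tr}(R\sigma_i)=c=\mathrm{tr}\,\sigma_i$. Hence $\sigma_i\models R$ and $\sigma_{i+1}=\mathcal F_i(\sigma_i)$. By Lemma 3.3, $(\lceil\sigma_i\rceil,\lceil\sigma_{i+1}\rceil)\in\mathrm{ang}(S)$. Lemma 3.2(3) gives $(\lceil\sigma_0\rceil,0)\in\mathrm{ang}(L)$ with $0\ne\lceil\sigma_0\rceil\subseteq J$, a contradiction. ∎

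**Proof of Theorem 4.3.** It suffices to show that if the goals on the right of a rule are filled by programs that meet them, the result meets the goal on the left. For (Cons) this is immediate. For (Atom), (Seq), (Pcho) and (Cond) it follows from Lemmas 3.2 and 3.5. In (Seq), take $\mathcal E_0[X]\subseteq Z$ as the intermediate subspace.

For (While), suppose $S\models[R\Cap J,J,B]$, $X\subseteq J$ and $(X,Y)\in\mathrm{ang}(L)$. The sequence $X_{k+1}=\mathcal E_{k+1}[R\Cap X_k]$ from the proof of Lemma 3.2 stays inside $J$. It satisfies $(R\Cap X_k,X_{k+1})\in B$ and $R^\perp\Cap X_k\subseteq Y$. If $t(X,Y)$ were finite, (R2) would give an infinite descending sequence in $\mathbb N$. Hence $t(X,Y)=\infty$. By (R1), $(X,Y)\in A$, and $Y=0$ implies $X=0$. Lemma 3.5(5) completes the proof. ∎

**Proof of Theorems 4.4 and 4.5.** For $m\in\mathbb N\cup\{\infty\}$, define a condition $\theta^S_m(P,Q)$ by recursion on $S$. It is the right side of the relevant clause of Lemma 3.5, with triples for subprograms replaced by $\theta_m$, and with $\mathrm{ang}(L)$ replaced by $\mathrm{ang}_m(L)$. Thus $\theta^S_\infty(P,Q)$ is equivalent to $\models\{P\}S\{Q\}$.

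We claim that

$$\theta^S_m(P,Q)\quad\text{implies}\quad\vdash[P,Q,\mathrm{ang}_m(S)]\sqsubseteq S.\tag{3}$$

We use induction on $S$. For statements other than loops, apply (Cons) and the matching rule, using Lemma 3.2.

For a loop $L$ with body $S$, let $J$ be the witness in $\theta_m^L$ and put $B=\mathrm{ang}_m(S)$. Define

$$t(X,Y)=\min\{k\in\mathbb N:\ k\le m,\ (X,Y)\notin\Phi_B^k(\top)\},\qquad\min\emptyset=\infty.$$

By Lemma 3.4(2), $t$ is finite exactly outside $\mathrm{ang}_m(L)$. Together with $\theta_m^L$, this gives (R1) for $A=\mathrm{ang}_m(L)$.

Under the hypotheses of (R2), put $k=t(X,Y)$, so that $k\ge1$. If $(X',Y)$ were in $\Phi_B^{k-1}(\top)$, then $(X,Y)$ would be in $\Phi_B^k(\top)$. Hence $t(X',Y)<k$. Now (Cons), (While) and the induction hypothesis give Eq. (3).

Taking $m=\infty$ and applying (Cons) proves Theorem 4.4.

For Theorem 4.5, "if" is soundness. Suppose $S\models[P,Q,A]$, and fix witnesses for all existential quantifiers in $\theta^S_\infty(P,Q)$. For each loop $L$, with witness $J$, the set $\{(X,0):0\ne X\subseteq J\}$ is compact and disjoint from $\mathrm{ang}(L)$. By Lemma 3.4(1), it is disjoint from $\mathrm{ang}_m(L)$ for all large finite $m$. Likewise, the compact set $\{(X,Y)\notin A:X\subseteq P\}$ is disjoint from $\mathrm{ang}_m(S)$ for all large $m$.

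Fix one finite $m$ large enough for all these conditions. Then $\theta_m^S(P,Q)$ is a true first-order sentence with algebraic parameters, so its witnesses can be chosen algebraic. The derivation in Eq. (3), preceded by (Cons), is then effective. ∎

**Proof of Theorem 4.6.** *(a) implies (b).* Let $S\models[P,Q,A]$ over $V$. The empty context gives $\models\{P\}T\{Q\}$. Let $(X,Y)\in\mathrm{ang}(T)$ with $X\subseteq P$. It suffices to show $(X,Y)\in\mathrm{ang}(S)$, and we may assume $X\ne0$.

Let $\mathit{Prep}$ reset $V$ and prepare a state with support $X$, by a probabilistic choice among the vectors of a basis. With a fresh qubit $c$, put

$$\mathcal C[\cdot]=\mathbf{while}\ |0\rangle_c\ \mathbf{do}\ \big(\mathit{Prep};\ [\cdot];\ \mathbf{if}\ Y\ \mathbf{then}\ \mathbf{skip}\ \mathbf{else}\ c\mathrel{*}=\mathrm{NOT}\big).$$

Using the witness of $(X,Y)$ in every round, $\mathcal C[T]$ yields no output from $c=0$. The body of $\mathcal C[S]$ preserves trace. If $(X,Y)\notin\mathrm{ang}(S)$, it cannot map a nonzero subspace of $|0\rangle_c$ into $|0\rangle_c$. Lemma 3.5(5) with $J=I$ then gives $\models\{I\}\mathcal C[S]\{I\}$, contradicting (a).

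*(b) implies (a).* Let $\models\{P\}\mathcal C[S]\{Q\}$, and take a derivation by Theorem 4.4. The occurrence of $S$ is derived from a single goal $\Pi$. By soundness $S\models\Pi$, so $T\models\Pi$ and hence $\vdash\Pi\sqsubseteq T$. Substituting this subderivation and applying soundness gives $\models\{P\}\mathcal C[T]\{Q\}$.

*(b) implies (c).* This follows from $S\models\Pi_S$ and Theorem 4.4.

*(c) implies (b).* By soundness, $T\models\Pi_S$. Over any $V\supseteq W$, the weakest precondition of $I$ is the cylindrical extension of the one over $W$. So $\Omega_S\subseteq(wp.T.I)\otimes I$, which gives $N\subseteq wp.T.I$.

Let $\mathcal K(\mathcal E)$ be the span of the operators $KN$, where $K$ ranges over the Kraus operators of $\mathcal E$. The linear bijection $M\mapsto(M\otimes I)|\omega\rangle$ maps $\mathcal K(\mathcal E)$ onto $\mathcal E[\Omega_S]$. For each $\mathcal F\in[\![T]\!]$, the second and third components of $\Pi_S$ therefore give, respectively,

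$$\mathcal K(\mathcal F)\subseteq\sum_{\mathcal E\in[\![S]\!]}\mathcal K(\mathcal E)\qquad\text{and}\qquad\mathcal K(\mathcal E)\subseteq\mathcal K(\mathcal F)\ \text{ for some }\mathcal E\in[\![S]\!].$$

Now let $S\models[P,Q,A]$ over any $V$. Then $P\subseteq N\otimes I$, so $T$ preserves trace on $P$. For $X\subseteq P$, the subspace $\mathcal E[X]$ is spanned by $(\mathcal K(\mathcal E)\otimes I)X$, and similarly for $\mathcal F$. The first inclusion gives $\mathcal F[P]\subseteq sp.S.P\subseteq Q$. The second shows that every $(X,Y)\in\mathrm{ang}(T)$ with $X\subseteq P$ lies in $\mathrm{ang}(S)$, and hence in $A$.

Part (2) follows from the last two implications by ignoring the third components. ∎

**Proof of Lemma 5.2.** Trace-preserving channels on $q$ do not change the expectation of $O=\alpha|0\rangle_r\langle0|-\beta|1\rangle_r\langle1|$. In the given spanning vectors of $C$, the form $O$ has matrix $\mathrm{diag}(-\beta,0)$. So the inequality is necessary.

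Conversely, suppose it holds. If $b=0$, the vector is zero. Otherwise $c=(a/b)\sqrt{\alpha/\beta}$ satisfies $|c|\le1$. The Kraus operators

$$K_0=|0\rangle\langle0|+c|1\rangle\langle1|,\qquad K_1=\sqrt{1-|c|^2}\,|0\rangle\langle1|$$

define a trace-preserving channel on $q$. They send the vector to multiples of $\sqrt\beta|00\rangle+\sqrt\alpha|11\rangle$ and $|01\rangle$, respectively. ∎

**Proof of Lemma 5.3.** Trace preservation is clear. A nonzero product vector $\varphi$ satisfies $\langle\varphi|H_j|\varphi\rangle\le0$ for all the forms of $G$ iff $\varphi\propto v(w)\otimes v(z)$ with $(z,w)\in G$. Indeed, the last three forms force $\varphi_{00}\ne0$. After scaling, $(\varphi_{00},\varphi_{01},\varphi_{10},\varphi_{11})=(1,z,w,zw)$, and the other forms become the inequalities of $G$.

(1) Select a polytope $G$ containing $(z,w)$, and let the first $\mathit{Havoc}$ of $\mathit{Step}_G$ prepare $v(w)$. The branch $\mathit{Next}$ outputs $|0\rangle v(w)$. In each test, use the channel of Lemma 5.2, and let every $\mathit{Again}$ prepare $v(w)$. Then all branches output the same line.

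(2) Before the probabilistic choice, only $q$ is acted on. So for some $G$, the state entering that choice is $\sigma\otimes|\zeta\rangle\langle\zeta|$ with $\sigma\ne0$. Take $0\ne\eta\in\lceil\sigma\rceil$. Every test is run with positive probability, and none reaches $\mathit{Stop}$. By Lemma 5.2, $\eta\otimes\zeta$ satisfies all the forms of $G$. Hence $\zeta\propto v(z)$ and $\eta\propto v(w)$ with $(z,w)\in G$. The branch $\mathit{Next}$ puts $|0\rangle v(w)$ in the support of the output.

(3) By Lemma 3.5(5) with $J=I$, the triple fails iff $(X,0)\in\mathrm{ang}(L_\Gamma)$ for some $X\ne0$. An infinite path gives such a pair, by (1). Conversely, such a pair gives subspaces $X_k\subseteq|0\rangle_q$ with $X_0=X$ and $\mathcal E_{k+1}[X_k]\subseteq X_{k+1}$, where $\mathcal E_{k+1}\in[\![\mathit{Step}_\Gamma]\!]$. Starting from a line in $X_0$ and applying (2) repeatedly gives an infinite path. ∎

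**Proof of Theorem 5.1.** A Turing machine is *mortal* if it halts from every configuration, with any state and any contents of its two-way infinite tape. Hooper [10] proved that the halting problem many-one reduces to mortality.

Let $M$ have states $0,1,\ldots$ and alphabet $\{0,\ldots,b-1\}$. Put $\pi_a(x)=(2a+x)/(2b)$. The intervals $\pi_a([0,1])$ are pairwise disjoint subsets of $[0,1]$. For $x,y\in[0,1]$, write $\langle s,x,y\rangle=2s+x+iy$; this representation is unique. For each instruction that reads $a$ in state $s$, writes $a'$ and enters $s'$, let $\Gamma$ contain the pairs

$$\begin{aligned}&\big(\langle s,x,\pi_ay\rangle,\ \langle s',\pi_{a'}x,y\rangle\big)&&\text{for a right move},\\&\big(\langle s,\pi_cx,\pi_ay\rangle,\ \langle s',x,\pi_c\pi_{a'}y\rangle\big)&&\text{for a left move and each symbol }c,\end{aligned}$$

for all $x,y\in[0,1]$. This is a finite union of bounded rational polytopes.

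Encode a half-tape $a_0a_1\cdots$ by $\sum_k2a_k(2b)^{-k-1}$, with $x$ for the cells left of the head and $y$ for the rest. Then runs of $M$ become paths. Conversely, define $\mathrm{dec}:[0,1]\to\{0,\ldots,b-1\}^{\mathbb N}$ by $\mathrm{dec}(\pi_ax)=a\cdot\mathrm{dec}(x)$, and by $\mathrm{dec}(x)=00\cdots$ outside the intervals. Each pair in $\Gamma$ decodes to a step of $M$. So $\Gamma$ has no infinite path iff $M$ is mortal.

*Part (1).* Hardness follows from Lemma 5.3(3). Membership follows by enumerating effective derivations.

*Part (2).* In any derivation of $[I,I,\top]\sqsubseteq L_\Gamma$, the invariant is $I$. By soundness, $B$ contains the pairs of lines in Lemma 5.3(1). So along any path, the values $t(|0\rangle v(z_k),0)$ are finite and strictly decreasing. A computable bound on ranks would thus bound the length of paths for mortal machines. The existence of a path of given length is decidable, so mortality would be decidable.

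*Part (3), membership.* Consider the goals over $W\cup W'$ that satisfy the hypotheses of Theorem 4.5. They form a decidable set of descriptions, and meeting one is a $\Sigma^0_1$ property. It suffices to show that $S\sqsubseteq_cT$ iff $T$ meets every such goal that $S$ meets, since this is a $\Pi^0_2$ condition. "Only if" is Theorem 4.6.

For "if", the proof of Theorem 4.5 shows that $\theta^S_m(N,I)$ holds for some finite $m$. By Eq. (3) and soundness, $N$ is the largest $P$ with $\theta_m^S(P,I)$. So $N$ is first-order definable, and hence algebraic. Likewise, $sp.S.\Omega_S$ is algebraic, being the least $Q$ with $\theta_m^S(\Omega_S,Q)$ for some finite $m$.

For $k\ge1$, let $A_k$ be the open $1/k$-neighbourhood of $\mathrm{ang}_k(S)$ in the Hilbert–Schmidt metric. It is semialgebraic, and $\bigcap_kA_k=\mathrm{ang}(S)$ by Lemma 3.4. The program $S$ meets each $[\Omega_S,sp.S.\Omega_S,A_k]$, so $T$ does too. Hence $T\models\Pi_S$, and Theorems 4.4 and 4.6 give $S\sqsubseteq_cT$.

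*Part (3), hardness.* We reduce from the $\Pi^0_2$-complete problem of whether a machine $M_0$ halts on all inputs. Let $M$, started in state $0$, mark its position and move right across the leading zeros of its right half-tape. If there are exactly $n$ of them, it then runs $M_0$ on $n$, clearing each further cell before use. Let $\Gamma$ be its relation, and consider paths starting at $iy=\langle0,0,y\rangle$.

If $M_0$ diverges on $n$, the nonzero code $y$ of $0^n10\cdots$ starts an infinite path. Conversely, suppose $iy$ starts an infinite path. If $\mathrm{dec}(y)=00\cdots$, every step reads $0$ and moves right, so $y\le(2b)^{-k}$ for all $k$ and $y=0$. Otherwise $M_0$ diverges on some input. Thus $M_0$ is total iff no $iy$ with $0<y\le1$ starts an infinite path.

Let $\Gamma_0=\{(iy,iy):0\le y\le1\}$, and define

$$\begin{aligned}S&\triangleq q:=0;\ \big(\mathit{Exit}\oplus\mathbf{if}\ |0\rangle_r\ \mathbf{then}\ (\mathit{Exit}\,\square\,\mathit{Stop})\ \mathbf{else}\ \mathit{Stop}\big),\\T&\triangleq q:=0;\ \big(\mathit{Exit}\oplus(\mathit{Step}_{\Gamma_0};\ \mathbf{while}\ |0\rangle_q\ \mathbf{do}\ (\mathit{Exit}\oplus\mathit{Step}_\Gamma))\big).\end{aligned}$$

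Both programs terminate almost surely, and all their output is produced by $\mathit{Exit}$ or $\mathit{Stop}$. So each of their super-operators has the form

$$\mathcal E_F(\rho)=\mathrm{tr}(F\rho)\,|11\rangle\langle11|+\mathrm{tr}((I-F)\rho)\,|10\rangle\langle10|$$

for an operator $0\le F\le I/2$ on $r$. Over any $V$, the subspace $\mathcal E_F[X]$ depends only on $\lceil F\rceil$ and $X$, and is monotone in $\lceil F\rceil$.

For $S$, the possible supports $\lceil F\rceil$ are exactly $|1\rangle$ and $\mathbb C^2$. For $T$, Lemma 5.3(1) and (2) show that a vector $\zeta\ne0$ lies in some $\ker F$ iff $\zeta\propto v(iy)$, where $0\le y\le1$ and $iy$ starts an infinite path.

If $M_0$ is total, every $F$ of $T$ therefore satisfies $|1\rangle\subseteq\lceil F\rceil\subseteq\mathbb C^2$. Then $T$ meets every goal that $S$ meets. Otherwise, $(|0\rangle v(iy),|10\rangle)\in\mathrm{ang}(T)\setminus\mathrm{ang}(S)$ for some $y>0$, so $S$ meets $[I,I,\mathrm{ang}(S)]$ and $T$ does not. By Theorem 4.6, $S\sqsubseteq_cT$ iff $M_0$ is total.

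*Part (4).* Return to an arbitrary machine $M$ and its relation $\Gamma$. We have $[I,I]_{q,r}\sqsubseteq L_\Gamma$ iff $M$ is mortal. If $M$ is not mortal, the denotation of $\mathit{Again};L_\Gamma$ contains the zero map. Its valid triples then all have precondition $0$, so $\mathit{Again};L_\Gamma\sqsubseteq\mathbf{abort}$. If $M$ is mortal, the triple with $P=Q=I$ shows that this refinement fails. Hence $\sqsubseteq$ is both $\Sigma^0_1$-hard and $\Pi^0_1$-hard. ∎

**Proof of Proposition 5.4.** We define a monotone transformer $aw.S$. For an atomic statement other than a prescription, with super-operator $\mathcal E$, let $aw.a.Y$ be the largest $X$ with $\mathcal E[X]\subseteq Y$. Let $aw.[P_0,Q_0]_V.Y$ be $I$ if $Q_0\wedge Y\ne0$, and $0$ otherwise. For compound statements, use the weakest liberal precondition clauses of [6]:

$$\begin{aligned}aw.(S_0;S_1).Y&=aw.S_0.(aw.S_1.Y),\\aw.(S_0\oplus_pS_1).Y&=aw.S_0.Y\wedge aw.S_1.Y,\\aw.(\mathbf{if}\ R\ \mathbf{then}\ S_1\ \mathbf{else}\ S_0).Y&=(R\rightsquigarrow aw.S_1.Y)\wedge(R^\perp\rightsquigarrow aw.S_0.Y),\\aw.L.Y&=\textstyle\bigwedge_kZ_k,\end{aligned}$$

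where $Z_0=I$ and $Z_{k+1}=(R\rightsquigarrow aw.S.Z_k)\wedge(R^\perp\rightsquigarrow Y)$. This chain decreases, and so stabilizes within $\dim\mathcal H_V$ steps. Therefore the graph of $aw.S$ has a computable first-order definition.

We claim that, for $X\subseteq wp.S.I$,

$$(X,Y)\in\mathrm{ang}(S)\iff X\subseteq aw.S.Y.\tag{4}$$

We claim further that, for a loop $L$ with body $S$, the equivalence holds for all $X\subseteq J$ whenever $\models\{R\Cap J\}S\{J\}$. This covers the case $J=wp.L.I$.

We use structural induction. A prescription on $V$ sends a nonzero $X\subseteq P_0$ to a nonzero subspace of $Q_0$, and can send it to any line in $Q_0$. This proves Eq. (4) for prescriptions, and the other atomic cases hold by definition. The binary constructs follow from Lemmas 3.2 and 3.5. For a sequence, use the fact that $\mathcal E_0[X]\subseteq wp.S_1.I$.

For a loop, put $B=\mathrm{ang}(S)$. We show by induction on $k$ that, for $X\subseteq J$, we have $(X,Y)\in\Phi_B^k(\top)$ iff $X\subseteq Z_k$. The relation $\Phi_B^k(\top)$ is downward closed in its first argument, and $\mathcal E[R\Cap X]\subseteq J$ for all $\mathcal E\in[\![S]\!]$. So $(X,Y)\in\Phi_B^{k+1}(\top)$ iff $R^\perp\Cap X\subseteq Y$ and $\mathcal E[R\Cap X]\subseteq Z_k$ for some $\mathcal E\in[\![S]\!]$. By Eq. (4) for the body, this is equivalent to $X\subseteq Z_{k+1}$. Lemma 3.4(2) now gives the claim.

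The last condition of Lemma 3.5(5) may therefore be replaced by $J\wedge aw.L.0=0$. With this replacement, Lemma 3.5 translates every algebraic triple into a first-order sentence, which is decidable by Tarski's theorem. ∎
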